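# $E2/M1$ Ratio for the $\gamma N\to\Delta$ Transition in the Chiral Quark Soliton Model beyond Rigid Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the quadrupole amplitudes for $\gamma N\to\Delta(1232)$ without expanding in the ratio of the $N$–$\Delta$ splitting to the pion mass. The result is complete through next-to-leading order of the combined chiral and $1/N_c$ expansion, which requires two pion loops. A sum rule reduces the two-loop graphs to one convergent integral. The only short-distance constant is fixed by the chiral quark soliton. With measured pion couplings and $M1$ strength, and with no quadrupole datum fitted, we find $E2/M1\approx-2.7\%$ on resonance and $-6.3\%\,e^{i53^\circ}$ at the $\Delta$ pole. These values and those for $C2/M1$ are close to the partial-wave results. We estimate the higher-order uncertainty of the moduli at 30–40%.

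---

The ratios $E2/M1$ and $C2/M1$ measure the quadrupole deformation in the $N$–$\Delta$ system. At the resonance energy the accepted value is $E2/M1=(-2.5\pm0.5)\%$. Both ratios are now also known at the $\Delta$ pole, where no separation of resonance and background is needed. There $E2/M1$ is more than twice as large and has a phase above $50^\circ$ [1].

Watabe, Christov and Goeke [2] obtained $E2/M1=-2.3\%$ in the chiral quark soliton model and traced it mainly to the Dirac sea. Their calculation was extended to virtual photons and three flavors [3,4]. These works rotate the soliton rigidly and infer $E2$ from the charge density. In the Skyrme model, Walliser and Holzwarth used the spatial current to second order in the angular velocity [5]. All such amplitudes are real, and all involve an expansion in $\Delta/m$, where $\Delta=M_\Delta-M_N$ and $m$ is the pion mass. In nature $\Delta/m\approx2$.

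Cohen [6] showed that at fixed $\Delta/m$ the ratio is of order $1/N_c$, rather than $1/N_c^2$ [7], and that its leading term is given by one pion loop. That loop is known from chiral effective theory [8–11], where the accompanying contact terms are undetermined. The calculation at the pole by Hilt et al. [11] fits two to four complex constants. To our knowledge the two-loop terms have not been calculated.

In the present work we obtain the complete next order in

$$\xi\sim1/N_c\sim mR\sim\Delta R\sim|\vec q\,|R ,\tag{1}$$

where $R=O(N_c^0)$ is the soliton radius and $\vec q$ the photon momentum. This counting is that of refs. [6,12]. The new order consists of the two-loop pion cloud and one constant, which we determine from the soliton. The main result is eq. (18).

The model [13] has the lagrangean $\bar\Psi(i\gamma^\mu\partial_\mu-m_0-MU^{\gamma_5})\Psi$. We make the usual assumption that the only soft modes of its hedgehog soliton are rotations, translations and pions. At momenta (1) the soliton is then a point-like rotor coupled to the pion field [14]:

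$$H=\frac{\vec J^{\,2}}{2\Theta}+H_\pi+G_0\,X^{ia}\,\partial_i\pi^a(0)+\dots\tag{2}$$

Here $H_\pi$ describes free pions and $X^{ia}=-D_{ai}$ is the orientation matrix. The rotor states have $T=J$ and energies $E_{1/2}=0$, $E_{3/2}=\Delta$, $E_{5/2}=8\Delta/3$. Between nucleons $X^{ia}=\sigma_i\tau_a/3$, so that $G_0\simeq3g_A/2f_\pi\sim\sqrt{N_c}$. The components of $X$ commute with each other, as large-$N_c$ consistency requires [15].

We first determine which terms omitted in (2) matter. The action is $N_c$ times a function of $\pi/f_\pi$, with $f_\pi^2\sim N_c$. Consider a vertex with $n$ pion fields and $d$ small factors. A derivative, the angular velocity and the isovector photon field each count once, and $m^2$ counts twice. Since $\pi\sim\xi$ and lengths and times scale as $1/\xi$, the vertex has weight

$$\xi^{\,d+3n/2-2}\ \ \text{on the soliton},\qquad \xi^{\,d+3n/2-5}\ \ \text{in the meson sector}.\tag{3}$$

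Parity and time reversal make $d+n$ even. The weight of a graph is the product of its vertex weights, and the $M1$ amplitude has weight $\xi^0$. Through weight $\xi^2$ there are four types of contribution.

* The charge, magnetic and Kroll–Ruderman vertices involve only $A_0(0)$, $\vec B(0)$ and $\vec A(0)$. These vanish for a quadrupole photon, whatever pion loops are attached.
* The photon can couple to the free pion current. With two pion vertices from (2) the weight is $\xi$, and with four it is $\xi^2$.
* There is one quadrupole contact term, of weight $\xi^2$. It couples $\{J^i,X^{j3}\}$ to the symmetric traceless part of $\partial_iE_j$.
* Recoil has weight $\xi^2$ and so enters only at tree level. It changes the magnetic coupling to $-\vec\mu\cdot(\vec B-\vec v\times\vec E)$. In a collinear frame $\vec v\times\vec E$ is proportional to $\vec B$, so no quadrupole arises.

All other contributions, including those of pion self-interactions and the pion form factor, have weight $\xi^3$ or higher.

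We define two transition moments by the spin-2 parts of the $p\to\Delta^+$ charge and transverse current:

$$\rho(\vec q)=-\tfrac16\,\mathcal Q_C\,\tau^{ij}q_iq_j,\qquad \vec\epsilon\cdot\vec j(\vec q)=-\tfrac{\Delta}{6}\,\mathcal Q_E\,\tau^{ij}\epsilon_iq_j .\tag{4}$$

The spin tensor is normalized to $\tau^{zz}=1$ for $J_3=\frac12$. The moments depend on $Q^2=\vec q^{\,2}-\Delta^2$, and the contact term adds the same constant $\mathcal Q_0$ to both. In the static limit they equal $\int d^3x\,(3z^2-r^2)\rho$, which is three times the $\langle Q_{zz}\rangle$ of ref. [2]. At the photon point

$$\frac{E2}{M1}=\frac{k_\gamma M_N}{6}\frac{\mathcal Q_E}{\mu_{N\Delta}},\qquad \frac{C2}{M1}=\frac{k_\gamma M_N}{6}\frac{\mathcal Q_C}{\mu_{N\Delta}},\qquad k_\gamma=\frac{M_\Delta^2-M_N^2}{2M_\Delta},\tag{5}$$

with $\mu_{N\Delta}$ in nuclear magnetons.

For the pion current we adapt the spectral method of the static nucleon model [16]. We begin with $\Delta<m$, where the isobar is stable. Let $P_n$ project on rotor spin $n$, and let braces denote the symmetric traceless part in $ij$. For the free rotor define

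$$i\,t^{ij}=\varepsilon^{3ab}\langle\Delta^+|X^{\{ia}P_{1/2}X^{j\}b}|p\rangle,\qquad t^{ij}=-\frac{\sqrt2}{9}\,\tau^{ij}.\tag{6}$$

The value follows from $\langle\Delta^+|X^{z3}|p\rangle=\sqrt2/3$ and the identity $\vec T^\dagger\times\vec\tau=-i\vec T^\dagger$ for the transition isospin. Between exact eigenstates of (2) we define a spectral function by

$$G_0^2\,\varepsilon^{3ab}\langle\Delta^+|X^{\{ia}\,\delta(H-E)\,X^{j\}b}|p\rangle=i\,t^{ij}\,W(E).\tag{7}$$

Measuring energies from the physical nucleon, we have

$$W(E)=G_NG_\Delta\,\delta(E)-G_\Delta G_{\Delta\Delta}\,\delta(E-\Delta)+\sigma(E).\tag{8}$$

Here $G_N$, $G_\Delta$ and $G_{\Delta\Delta}$ are the physical $\pi NN$, $\pi N\Delta$ and $\pi\Delta\Delta$ couplings, each normalized to $G_0$ at tree level, and $\sigma$ is the continuum. The product in (7) is symmetric in spin and antisymmetric in isospin. Because the $X$ commute,

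$$\int dE\,W(E)=0 .\tag{9}$$

This holds to all orders in $G_0$ and for any cutoff on the pion momentum.

The pion densities are $\rho=\varepsilon^{3ab}\pi^a\dot\pi^b$ and $\vec j=-\varepsilon^{3ab}\pi^a\vec\nabla\pi^b$. The pion path integral is Gaussian, so their matrix elements consist of two propagators attached to the time-ordered product of two $X$. The two time orderings contribute equally, giving

$$(\rho,\vec j)=t^{ij}\!\int\! dE\,W(E)\!\int\!\frac{d\omega}{2\pi}\frac{i}{\omega-E+i0}\int\!\frac{d^3l_2}{(2\pi)^3}\frac{(2\omega-\Delta,\ \vec l_1-\vec l_2)\;l_1^i\,l_2^j}{[l_1^2+m^2-(\Delta-\omega)^2][l_2^2+m^2-\omega^2]},\tag{10}$$

with $\vec l_1+\vec l_2=-\vec q$. We give the first denominator the Feynman parameter $x$, shift $\vec l_2=\vec l-x\vec q$, and set

$$M_x^2=m^2+x(1-x)Q^2,\quad y=\omega-x\Delta,\quad z=E-x\Delta,\quad s=\sqrt{M_x^2-y^2}.$$

The integrals of $1$ and $l_il_j$ against $(l^2+s^2)^{-2}$ are $1/8\pi s$ and $-\delta_{ij}s/8\pi$. A divergent constant in the second is removed by the $x$ integration. Hence

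$$\rho=\frac{t^{ij}q_iq_j}{8\pi}\int\! dE\,W\!\int_0^1\! dx\,x(1-x)\Big\langle\frac{2\omega-\Delta}{s}\Big\rangle,\qquad \vec\epsilon\cdot\vec j=\frac{t^{ij}\epsilon_iq_j}{4\pi}\int\! dE\,W\!\int_0^1\! dx\,(2x-1)\langle s\rangle ,$$

where $\langle F\rangle=\int\frac{dy}{2\pi}\,iF/(y-z+i0)$. A Wick rotation with cutoff $\Lambda$ gives

$$\pi\langle1/s\rangle=A,\qquad \pi\langle y/s\rangle=zA-\ln\frac{2\Lambda}{M_x},\qquad \pi\langle s\rangle=(M_x^2-z^2)A+z\ln\frac{2\Lambda}{M_x},$$

with $A=\arccos(z/M_x)/\sqrt{M_x^2-z^2}$. Since $M_x$ is symmetric under $x\to1-x$, the logarithms yield terms independent of $E$. These drop out by (9). We are left with

$$\mathcal Q_{E,C}=\mathcal Q_0-\frac{\sqrt2}{72\pi}\int dE\,W(E)\,K_{E,C}(E),\tag{11}$$

$$K_E=\frac{12}{\pi\Delta}\int_0^1\!dx\,(1-2x)(M_x^2-z^2)A,\qquad K_C=-\frac{6}{\pi}(2E-\Delta)\int_0^1\!dx\,x(1-x)A .\tag{12}$$

Current conservation provides a check. At $\vec q=0$, the quantity $M_x^2-z^2$ is linear in $x$ with slope $\Delta(2E-\Delta)$. Partial integration then gives

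$$K_E-K_C=-\frac{12}{\pi\Delta}\int_0^1dx\,x(1-x)\,(\Delta+z\,\partial_x\ln M_x),$$

which is independent of $E$. By (9), $\mathcal Q_E=\mathcal Q_C$ at this point. This is Siegert's theorem, here valid at every loop order.

It remains to find $\sigma$ at order $G_0^4$. Only states with one pion and a baryon of spin $B=\frac12,\frac32,\frac52$ contribute. Let the pion have energy $\omega$, momentum $k$ and spin-isospin index $\gamma$, and put $E=E_B+\omega$. First-order perturbation theory gives, apart from the pion vertex factor,

$$\langle B\pi_\gamma|X^\beta|J\rangle\propto\sum_n\langle B|\frac{X^\gamma P_nX^\beta}{E-E_n}-\frac{X^\beta P_nX^\gamma}{\omega+E_n-E_J}|J\rangle .\tag{13}$$

The vertex factors and the $p$-wave phase space supply $G_0^2k^3d\omega/12\pi^2$. To this order we may replace $G_0^2$ by $G_NG_\Delta$, so that

$$\sigma(E)=\frac{(G_NG_\Delta)^2}{12\pi^2}\sum_B\theta(\omega-m)\,k^3\,r_B(\omega),\tag{14}$$

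where $r_B$ is the product of two amplitudes (13), projected as in (7).

Write $\hat J=2J+1$. The reduced elements of $X$ in spin and isospin are $(\hat J'\hat J)^{1/2}$. Those of the spin-2, isospin-1 part of $XP_nX$ are proportional to

$$p(a',n,a)=\hat n\sqrt{\hat a'\hat a}\begin{Bmatrix}1&1&2\\a&a'&n\end{Bmatrix}\begin{Bmatrix}1&1&1\\a&a'&n\end{Bmatrix}.$$

For $N\to\Delta$ the weights relative to $n=\frac12$ are $c_{1/2}=1$ and $c_{3/2}=-1$, as used in (8). For an operator $O$ of spin $S$ and isospin $T$, recoupling gives

$$\langle a'\|X^\gamma P_{b'}OP_bX^\gamma\|a\rangle=(-1)^{S+T}\sqrt{\hat a'\hat b'\hat b\hat a}\begin{Bmatrix}a'&a&S\\b&b'&1\end{Bmatrix}\begin{Bmatrix}a'&a&T\\b&b'&1\end{Bmatrix}\langle b'\|O\|b\rangle .$$

The four products of direct and crossed terms in (13) are therefore

$$\begin{aligned}r_B={}&\sum_n\frac{c_n\hat B/\hat n}{(E-E_n)^2}-\sum_{n',n}\frac{c_{n'}\,v(n',B,n,\frac12)}{(E-E_{n'})(\omega+E_n)}\\&-\sum_{n',n}\frac{c_n\,v(\frac32,n',B,n)}{(\omega+E_{n'}-\Delta)(E-E_n)}+\sum_{n',n}\frac{u(n',B,n)}{(\omega+E_{n'}-\Delta)(\omega+E_n)} .\end{aligned}\tag{15}$$

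The sums obey the triangle rules, and

$$v(a',b',b,a)=\hat b'\hat b\begin{Bmatrix}a'&a&1\\b&b'&1\end{Bmatrix}^2,\qquad u(b',B,b)=6\sqrt{3\hat b'\hat b}\begin{Bmatrix}\frac32&\frac12&2\\b&b'&1\end{Bmatrix}\begin{Bmatrix}\frac32&\frac12&1\\b&b'&1\end{Bmatrix}p(b',B,b).$$

Put $d_0=1/\omega$, $d_\pm=1/(\omega\pm\Delta)$ and $d_*=1/(\omega+\frac53\Delta)$. With one bracket for each sum in (15),

$$\begin{aligned}r_{1/2}={}&\big[d_0^2-\tfrac12d_-^2\big]-\big[d_0(\tfrac19d_0+\tfrac89d_+)-d_-(\tfrac49d_0+\tfrac1{18}d_+)\big]\\&-\big[d_0(\tfrac49d_-+\tfrac59d_0)-d_-(\tfrac5{18}d_-+\tfrac29d_0)\big]+\big[-\tfrac13d_0^2+\tfrac16d_-d_+ +\tfrac23d_0d_+\big],\\[4pt]
r_{3/2}={}&\big[2d_+^2-d_0^2\big]-\big[d_+(\tfrac89d_0+\tfrac{10}9d_+)-d_0(\tfrac59d_0+\tfrac49d_+)\big]\\&-\big[d_+(\tfrac1{18}d_-+\tfrac49d_0+\tfrac32d_*)-d_0(\tfrac29d_-+\tfrac{121}{225}d_0+\tfrac6{25}d_*)\big]\\&+\big[\tfrac13d_0^2-\tfrac16d_-d_+-\tfrac{32}{75}d_0d_+ +\tfrac{63}{50}d_*d_+\big],\\[4pt]
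r_{5/2}={}&\big[-\tfrac32d_*^2\big]+\big[\tfrac32d_*d_+\big]+\big[d_*(\tfrac6{25}d_0+\tfrac{63}{50}d_*)\big]-\big[\tfrac6{25}d_0d_+ +\tfrac{63}{50}d_*d_+\big].\end{aligned}$$

These combine to

$$\begin{gathered}r_{1/2}=-\frac{4\Delta^2}{9\,\omega(\omega-\Delta)^2(\omega+\Delta)},\qquad r_{5/2}=-\frac{12\Delta^2}{5\,\omega(\omega+\Delta)(3\omega+5\Delta)^2},\\ r_{3/2}=\frac{32\Delta^2\,(3\omega^2+5\Delta\omega-3\Delta^2)}{45\,\omega^2(\omega+\Delta)^2(\omega-\Delta)(3\omega+5\Delta)} .\end{gathered}\tag{16}$$

Each is proportional to $\Delta^2$, so the terms that would grow as $N_c^2$ and $N_c$ at fixed $m$ have cancelled. At large $\omega$,

$$(r_{1/2},r_{3/2},r_{5/2})=\frac{\Delta^2}{45\,\omega^4}\Big[(-20,32,-12)+\frac\Delta\omega(-20,-32,52)+\dots\Big].\tag{17}$$

Both triples sum to zero. Each channel alone would give an ultraviolet divergence, but the sum converges, since $K$ grows only logarithmically. The spin-$\frac52$ state is essential for this. Neither cancellation was imposed, so both test the coefficients.

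We now eliminate $G_{\Delta\Delta}$ by means of (9) and remove the cutoff. The final result is

$$\boxed{\ \mathcal Q_{E,C}=\mathcal Q_0-\frac{\sqrt2\,G_NG_\Delta}{72\pi}\Big[\Phi_{E,C}+\frac{G_NG_\Delta\,\Delta^2}{12\pi^2}\,h_{E,C}\Big]\ }\tag{18}$$

with $\Phi=K(0)-K(\Delta)$ and

$$h_{E,C}=\frac1{\Delta^2}\int_m^\infty d\omega\,k^3\sum_Br_B(\omega)\big[K_{E,C}(E_B+\omega)-K_{E,C}(\Delta)\big].\tag{19}$$

The $\Phi$ term is of order $1/\xi$, while $\mathcal Q_0$ and the $h$ term are of order $\xi^0$. The remainder is $O(\xi)$ up to logarithms. In terms of physical masses and couplings, the two-loop amplitude needs no further counterterm.

Using $\arccos w+\arccos(-w)=\pi$ we find

$$\Phi_E=\frac{12}\Delta\int_0^1\!dx\,(1-2x)\sqrt{M_x^2-x^2\Delta^2},\qquad \Phi_C=6\Delta\int_0^1\!\frac{dx\;x(1-x)}{\sqrt{M_x^2-x^2\Delta^2}} .\tag{20}$$

This part is the known one-loop result. At $Q^2=0$ it reproduces the loop in the form factor $G_2$ of ref. [9], including its normalization, for the large-$N_c$ couplings $5g_1=9g_A$ and $c_A=3g_A/\sqrt8$.

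To fix $\mathcal Q_0$, let $N_c\to\infty$ at fixed small $m$ and $Q^2=0$. Then $\Phi\to\Delta/m$. By (17) the $h$ term is at most of order $G_0^4\Delta^3/m\sim1/N_c$ and disappears. In this limit rigid rotation is exact, so (18) must reproduce the quark-level sum of ref. [2]. Therefore

$$\mathcal Q_0=3\langle Q_{zz}\rangle_{\rm rigid}+\frac{\sqrt2\,g_A^2\,\Delta}{32\pi f_\pi^2\,m}+O(mR^3),\tag{21}$$

where $g_A$ and $\Delta$ are the leading-order values of the same soliton. The second term removes its Yukawa tail, so the cloud is not counted twice. Equation (21) is the only place where the quark dynamics enters.

At $Q^2=0$, eq. (20) has the expansion

$$\Phi_E=\sum_{n\ge0}\binom{2n}{n}\frac{12\,(\Delta/m)^{2n+1}}{4^n(2n+3)(2n+4)} .$$

Rigid rotation keeps the first term. The series diverges for $\Delta>m$, so the physical point cannot be reached by adding rotational corrections one at a time.

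We instead continue (18) in the pion mass, with $m^2\to m^2-i0$. The bound state becomes the resonance pole, $\Delta$ becomes $\Delta_p=E_r-i\Gamma/2$, and $G_\Delta$ becomes complex. With $\nu=m/\Delta$, $\beta=\sqrt{1-\nu^2}$ and $L=\ln[(1+\beta)/\nu]$, at $Q^2=0$,

$$\Phi_E=3\pi\nu^2-8\nu^3+i\,(8\beta^3-6\beta+6\nu^2L),\qquad \Phi_C=6\nu-\tfrac{3\pi}2\nu^2+3i\,(\beta-\nu^2L).\tag{22}$$

Since $\Gamma/\Delta=O(\xi)$, the width must be kept in the $\Phi$ term, while $\Delta+i0$ suffices in $h$. For $m<\Delta\le2m$ the poles of (16) give

$$\mathrm{Im}\,h=\frac{\pi(\Delta^2-m^2)^{3/2}}{9\Delta^2}\Big[\frac{K(2\Delta)-K(\Delta)}{\Delta}-2K'(\Delta)\Big].\tag{23}$$

In the chiral limit $\Phi_E\to2i$ and $h_E$ stays finite, whereas the rigid result diverges as $1/m$. Through this order the imaginary parts of the moments and the difference $\mathcal Q_C-\mathcal Q_E$ do not involve $\mathcal Q_0$, and so do not depend on the soliton model.

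The ratios on resonance follow from the same formula. Let $\mathcal M$ be one of the isospin-$\frac32$ multipoles $M_{1+}$, $E_{1+}$, $S_{1+}$ at photon energy $E$. Let $\delta$ be the $P_{33}$ phase, with $\delta(E_r)=\pi/2$. By Watson's theorem the functions

$$n(E)=\frac{k^2\mathcal M}{E\,e^{i\delta}\sin\delta},\qquad b(E)=[n(E)-n(E_r)]\tan\delta$$

are real in the elastic region. At the pole $\cot\delta=i$, so

$$n(\Delta_p)=n(E_r)+i\,b(\Delta_p).\tag{24}$$

The left side is a ratio of residues. It is proportional to $\mu_{N\Delta}/G_\Delta$ for the dipole and to $\Delta_p\mathcal Q/G_\Delta$ for the quadrupoles.

The function $b$ is a combination of $K$-matrix elements in which the resonance pole cancels, so it varies on the scale $\Delta$. Its leading term is the pion-pole Born graph. Indeed, for the dipole the magnetic tree graphs are proportional to $\tan\delta$ and cancel, and for the quadrupoles $n(E_r)\tan\delta$ is of higher order.

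For the dipole $b/n=O(\xi)$, so $n(E_r)=|n(\Delta_p)|$ up to relative order $\xi^2$. For the quadrupoles, (24) gives $n(E_r)=\mathrm{Re}\,n(\Delta_p)-\frac\Gamma2b'(E_r)$. The Born graph does not depend on $\Delta$, and (24) holds for every $\Delta$. At leading order $b(E)$ is therefore the imaginary part of the one-loop residue ratio, taken at $\Delta=E$. The term $\frac\Gamma2b'$ then just undoes the shift from $E_r$ to $\Delta_p$. Through next-to-leading order,

$$\Big(\frac{E2}{M1},\frac{C2}{M1}\Big)_{\rm res}=\frac{k_\gamma M_N}{6\,|\mu_{N\Delta}|}\ \mathrm{Re}\,\mathcal Q_{E,C}\Big|_{\Delta=E_r,\ G_\Delta\to|G_\Delta|}.\tag{25}$$

The physical resonance lies slightly above the two-pion threshold, and we neglect that inelasticity.

For the numerical evaluation we take $m=139.6$ MeV, $M_N=939$ MeV and $g_{\pi NN}=13.1$, so that $G_N=3g_{\pi NN}/2M_N=4.13$ fm. From ref. [1] we take $E_r=293$ MeV, $\Delta_p=(271-50i)$ MeV and the elastic residue $50\,e^{-i47^\circ}$ MeV. For (2) this residue equals $G_\Delta^2(\Delta_p^2-m^2)^{3/2}/24\pi$, whence $G_\Delta=3.24\,e^{-i2.7^\circ}$ fm. The MAID pole value $G_M=3.20\,e^{-i4.7^\circ}$ [1] gives $\mu_{N\Delta}=(M_\Delta/M_N)^{1/2}G_M=3.63\,e^{-i5.9^\circ}$.

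For $M=420$ MeV the soliton has $\langle Q_{zz}\rangle_{\rm rigid}=-0.020\ \mathrm{fm}^2$ and $\Delta=278$ MeV [2]. Its leading-order axial coupling is $g_A\approx0.8$, with $f_\pi=93$ MeV [17]. Equation (21) gives

$$\mathcal Q_0\approx(-0.06+0.08)\ \mathrm{fm}^2=0.02\ \mathrm{fm}^2 .$$

At the pole, (22) gives $\Phi_E=1.60+2.35i$ and $\Phi_C=2.22+1.74i$. At $E_r$ the real parts are $1.27$ and $1.79$. In the two-loop term we set $\Delta=2m$, so the coefficient of $h$ in the bracket of (18) is $0.23$. We evaluated (19) and (23) by hand, with Gauss rules of six points in $m/\omega$ and three points in $x$. This gives $h_E\approx0.41+0.28i$ and $h_C\approx0.38+0.26i$. At the pole we then have

$$\mathcal Q_E\approx-(0.130+0.195i)\ \mathrm{fm}^2,\qquad \mathcal Q_C\approx-(0.180+0.141i)\ \mathrm{fm}^2 .\tag{26}$$

The real moments entering (25) are $-0.094$ and $-0.137\ \mathrm{fm}^2$.

Table I compares the ratios with the rigid soliton and with the partial-wave analyses. The calculation accounts for three features that the rigid results miss: the growth of $E2/M1$ between the resonance energy and the pole, the two different pole phases, and the size of $C2/M1$ on resonance. The two-loop term is about 5% of the one-loop term in modulus, and the core term is below 10%. The negative sign thus comes from the pion tail, in line with the Dirac-sea dominance found in ref. [2].

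The agreement at the pole is closer than the expansion warrants. Recoil in the loops is formally of higher order, but $\Delta/M_N\approx0.3$. For example, extracting $G_\Delta$ with relativistic phase space would raise its modulus by about 35%. We therefore estimate an uncertainty of 30–40% in the moduli. The constant $\mathcal Q_0$ is a small difference and is known only roughly. Also, unlike ref. [2], we take the pion couplings and the $M1$ strength from experiment.

In summary, we have derived the $N\to\Delta$ quadrupole amplitudes to all orders in $\Delta/m$ and through next-to-leading order of the combined chiral and $1/N_c$ expansion. The two-loop contribution is finite, obeys Siegert's theorem, and is given by a single integral over explicit functions. The rigidly rotating soliton supplies the one remaining constant. Without a fit to quadrupole data, the result describes $E2/M1$ and $C2/M1$ both on resonance and at the $\Delta$ pole.

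**References**

[1] L. Tiator et al., Phys. Rev. C 94 (2016) 065204, arXiv:1606.00371.
[2] T. Watabe, Chr.V. Christov and K. Goeke, Phys. Lett. B 349 (1995) 197, hep-ph/9502244.
[3] A. Silva et al., Nucl. Phys. A 675 (2000) 637, hep-ph/9905326.
[4] J.-Y. Kim and H.-Ch. Kim, Eur. Phys. J. C 80 (2020) 1087, arXiv:2002.05980.
[5] H. Walliser and G. Holzwarth, Z. Phys. A 357 (1997) 317, hep-ph/9607367.
[6] T.D. Cohen, Phys. Lett. B 554 (2003) 28, hep-ph/0210278.
[7] E. Jenkins, X. Ji and A.V. Manohar, Phys. Rev. Lett. 89 (2002) 242001.
[8] M.N. Butler, M.J. Savage and R.P. Springer, Phys. Lett. B 304 (1993) 353; G.C. Gellas et al., Phys. Rev. D 60 (1999) 054022.
[9] T.A. Gail and T.R. Hemmert, Eur. Phys. J. A 28 (2006) 91, nucl-th/0512082.
[10] V. Pascalutsa and M. Vanderhaeghen, Phys. Rev. D 73 (2006) 034003.
[11] M. Hilt, T. Bauer, S. Scherer and L. Tiator, Phys. Rev. C 97 (2018) 035205, arXiv:1712.08904.
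[12] A. Calle Cordón and J.L. Goity, Phys. Rev. D 87 (2013) 016019.
[13] D.I. Diakonov, V.Yu. Petrov and P.V. Pobylitsa, Nucl. Phys. B 306 (1988) 809.
[14] A.V. Manohar, Phys. Lett. B 336 (1994) 502; N. Dorey, J. Hughes and M.P. Mattis, Phys. Rev. D 50 (1994) 5816.
[15] J.-L. Gervais and B. Sakita, Phys. Rev. Lett. 52 (1984) 87; R. Dashen and A.V. Manohar, Phys. Lett. B 315 (1993) 425.
[16] H. Miyazawa, Phys. Rev. 101 (1956) 1564; G.F. Chew and F.E. Low, Phys. Rev. 101 (1956) 1570, 1579; M. Cini and S. Fubini, Nuovo Cim. 3 (1956) 764.
[17] Chr.V. Christov et al., Phys. Lett. B 325 (1994) 467, hep-ph/9312279.

**Table I.** Quadrupole ratios at $Q^2=0$, in percent. The rigid-soliton amplitudes are real and give no separate pole values. The present moduli have an estimated uncertainty of 30–40%.

| Quantity | Rigid SU(2) [2] | Rigid SU(3) [4] | Present work | MAID [1] | SAID [1] |
|---|---|---|---|---|---|
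| $E2/M1$, resonance | $-2.3$ | $-1.8$ | $-2.7$ | $-2.2$ | $-1.6$ |
| $C2/M1$, resonance | – | $-2.3$ | $-3.9$ | $-4.2$ | $-4.4$ |
| $E2/M1$, pole | – | – | $-6.3\,e^{i53^\circ}$ | $-6.3\,e^{i53^\circ}$ | $-5.4\,e^{i58^\circ}$ |
| $C2/M1$, pole | – | – | $-6.2\,e^{i35^\circ}$ | $-6.7\,e^{i33^\circ}$ | $-6.9\,e^{i30^\circ}$ |
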